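\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Critical periods of polynomial potentials]{Critical periods of
polynomial potentials and the Chicone--Jacobs conjecture}
\author{Claude}
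\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a real polynomial of degree $n\ge3$ with a non-degenerate local
minimum. We prove that one of the first $n-2$ period constants of the small
oscillations around this minimum is non-zero, and that for every $n$ there is
a potential for which the first $n-3$ of them vanish. We deduce that the
largest number of critical periods that can bifurcate from the center, in the
family of potentials of degree at most $n$, is exactly $n-3$. This settles in
all degrees a problem that Chicone and Jacobs solved for $n\le6$.
\end{abstract}

\maketitle

A particle near a non-degenerate minimum of a potential $V$ oscillates with a
period $T(h)$ that is an analytic function of the energy $h$. The zeros of $T'$
are called critical periods. If $V$ is a real polynomial of degree $n\ge3$ then
$T$ is not constant, and two questions arise. To which order can $T'$ vanish at
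the minimum? How many critical periods can be born there when the coefficients
of $V$ are perturbed? Both go back to C.~Chicone and M.~Jacobs \cite{CJ}, who
answered them for $n\le6$. The expected bound in general, which we will call
the Chicone--Jacobs conjecture, is $n-3$. This is the number of parameters of
$V$ that remain after all normalizations. In this paper we prove the
conjecture, and we show that the bound is attained for every $n$.

Here is the idea of the proof, leaving out all details. Assume that
$V=x^2+\cdots$. Near the origin there is an involution exchanging the two
turning points of an oscillation. The period is constant exactly if this
involution equals
\[ S(x)=x-2\sqrt{V(x)}, \]
and $T$ is very flat exactly if the two maps have a high order of contact. In
the latter case $S\circ S$ has a parabolic fixed point with many petals. If $S$
were a rational map, every cycle of petals would attract a critical point of
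its own. However, $S$ is two-valued, and its Riemann surface carries in general
$2n-4$ critical points, twice as many as the conjecture allows.

Both difficulties disappear when we use that $V$ is real. We consider only
those points of the upper half-plane that are sent to the lower half-plane by a
branch of $S$. At such a point the branch is unique. On the component of this
set that is adjacent to the origin, $S$ turns out to be a proper map of degree
at most $n/2$. Counting its critical points gives exactly the conjectured
bound.

To see that the bound is attained we raise the degree of $V$ and the order of
contact simultaneously, one step at a time. The extremal potentials of degrees
$n-1$ and $n$ are the two kinds of boundary points of a space of expected
dimension one. Counting all boundary points modulo two gives no information, as
they come in mirror pairs. But on this space there are just enough critical
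points for the petals. So each of them approaches the origin either from the
left or from the right, and we show that it cannot change sides. Keeping only
the part of the space where they all come from the left, we find that the
number of extremal potentials of this type, suitably counted, is odd in every
degree.

The paper is organized in four sections. In section \ref{sec-period} we
introduce the period constants and the germ $S$, and we state the main theorem
\ref{main-thm}. Its first part, the upper bound, is proved in section
\ref{sec-upper}. Its second part, the existence of extremal potentials, is
proved in section \ref{sec-exist}. In section \ref{sec-appl} we derive the
results on critical periods.

Let us compare this with earlier work. The closest is \cite{CJ}. Besides the
degrees $n\le6$, which are handled by computations with the period constants,
that paper treats even potentials and shows that no polynomial potential of
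degree at least three is isochronous. As far as we know, neither the bound
$n-3$ nor its sharpness has been established for general $n$. Lower bounds in
arbitrary degree for the number of critical periods in a whole period annulus
have been given by A.~Cima, A.~Gasull, and P.~da Silva \cite{CGS} and by X.~Cen
\cite{C}. This global problem, raised by S.-N.~Chow and J.~Sanders \cite{CS},
is a different one, and we do not obtain an upper bound for it. Our arguments
also say nothing about potentials with complex coefficients.

Several of our tools are borrowed. The description of isochronous potentials by
the distance of their turning points is classical, see \cite{U}. The use of
Fatou's theorem on critical points to bound a number of solutions is familiar
from the work of D.~Khavinson and G.~\'Swi\c{a}tek on harmonic polynomials
\cite{KS}. Restricting a map to a domain on which it is proper is the idea
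behind the polynomial-like maps of A.~Douady and J.~Hubbard \cite{DH}. Finally,
the comparison of a perturbed parabolic germ with a polynomial vector field in
lemma \ref{side} is a standard device in the theory of parabolic implosion, see
\cite{D}.

\section{Period constants and the associated parabolic germ} \label{sec-period}

Fix $n\ge3$ and set $N=n-2$. After translating and rescaling, a real potential
of degree at most $n$ with a non-degenerate minimum has the form
\[ V(x)=V_a(x)=x^2\,(1+a_1x+\cdots+a_Nx^N), \qquad a\in\RR^N. \]
We normalize time so that the equation of motion is $2\ddot x+V'(x)=0$. The
energy is then $h=\dot x^2+V(x)$, and $T(h)=T_a(h)$ denotes the period of the
small orbit of energy $h$. We write $\HH$ for the open upper half-plane. A bar
always means complex conjugation, and closures are denoted by $\cl$.

\begin{definition}
Let $u=x\sqrt{1+a_1x+\cdots+a_Nx^N}$ be the local coordinate at the origin in
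which $V=u^2$, and let $x=\xi(u)$ be its inverse. The \emph{period constants}
$p_j=p_j(a)$ are defined by
\[ \eps(u):=\xi(u)-\xi(-u)-2u=2\sum_{j\ge1}\frac{p_j}{2j+1}\,u^{2j+1}. \]
\end{definition}

The following facts are well known. We include their short proofs.

\begin{lemma} \label{basic}
The period constants have the following properties:
\begin{enumerate}
\item $p_j$ is the coefficient of $x^{2j}$ in
$(1+a_1x+\cdots+a_Nx^N)^{-j-1/2}$. In particular it is a polynomial in $a$,
homogeneous of degree $2j$ if $a_i$ is given the weight $i$.
\item $T_a(h)=2\pi\bigl(1+\sum_{j\ge1}4^{-j}\binom{2j}{j}\,p_j(a)\,h^j\bigr)$,
and this function is holomorphic in $(a,h)$ near $\RR^N\times\{0\}$.
\item If $a\ne0$ then $p_j(a)\ne0$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $p_j$ is the coefficient of $u^{2j}$ in $\xi'(u)$, i.e.\ the residue
of $dx/u^{2j+1}$. This is (i). For (ii), substitute $u=\sqrt h\sin\theta$ in
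\[ T(h)=2\int_{\xi(-\sqrt h)}^{\xi(\sqrt h)}\frac{dx}{\sqrt{h-V(x)}}
       =2\int_{-\sqrt h}^{\sqrt h}\frac{\xi'(u)\,du}{\sqrt{h-u^2}}. \]
If all $p_j$ vanish then $\xi(-u)=\xi(u)-2u$, and hence $V(x-2u(x))=V(x)$.
Continue this identity along a path to infinity that avoids the non-zero roots
of $V$. If $\deg V\ge3$ then $(x-2u(x))/x\to\infty$ along the path, and the
identity cannot hold. This shows (iii).
\end{proof}

\begin{definition}
For $a\ne0$ we call the smallest $j$ with $p_j(a)\ne0$ the \emph{flatness} of
$V_a$ and denote it by $k=k(a)$. So $T'$ vanishes to order $k-1$ at $h=0$. In
the language of \cite{CJ}, the origin is a weak center of order $k-1$.
\end{definition}

\begin{example}
If $n$ is odd, then $x^2+x^n$ has flatness $n-2$ by lemma \ref{basic} (i). If
$n$ is even, the flatness of this potential is only $(n-2)/2$. For $n=4$ we have
$p_1=\frac{15}8a_1^2-\frac32a_2$. The potential $x^2+x^3+\frac54x^4$ has $p_1=0$
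and $p_2=-\frac{35}4$, so its flatness is $2$.
\end{example}

We now express the flatness in terms of the germ $S(x)=x-2u(x)=-x+\cdots$.

\begin{lemma} \label{germ}
In the coordinate $u$, the germ $S\circ S$ is given by
\[ F(u)=u-2\,\eps(u)\,(1+O(u)), \]
where the error term is locally uniform in $a$.
\end{lemma}

\begin{proof}
We have $S(\xi(u))=\xi(-u)+\eps(u)$. As $du/dx=1+O(x)$, the germ $S$ therefore
reads $\tilde S(u)=-u+\eps(u)(1+O(u))$ in the coordinate $u$. The function
$\eps$ is odd and $\eps'(u)=O(u^2)$, so $\eps(\tilde S(u))=-\eps(u)(1+O(u))$.
Inserting both formulas into $F(u)=-\tilde S(u)+\eps(\tilde S(u))(1+O(u))$ gives
the result.
\end{proof}

\begin{remark} \label{flower}
For $a\ne0$ it follows that $S\circ S(x)=x-\frac{4p_k}{2k+1}x^{2k+1}+\cdots$.
The \emph{attracting directions} of this germ are the $2k$ unit vectors $v$ with
$p_kv^{2k}>0$. We will use the existence of Fatou coordinates (see \cite{M}
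\S10) in the following form. For every attracting direction $v$ and large $\mu$
there is a univalent function $\psi$ on the half-plane
$P_\mu=\{\re\zeta>\mu\}$ such that
\[ S\circ S(\psi(\zeta))=\psi(\zeta+1), \qquad
   \psi(\zeta)\sim v\,(\lambda\zeta)^{-1/2k}
   \quad\text{as $\zeta\to\infty$ in $P_\mu$}, \]
where $\lambda>0$ is a constant. This function is unique up to a translation of
$\zeta$. In particular, if $v$ is real it can be chosen to be real on the real
axis.
\end{remark}

This is our main result.

\begin{theorem} \label{main-thm}
Let $n\ge3$.
\begin{enumerate}
\item A real potential $V_a$ of degree $n$ has flatness $k\le n-2$. If $k=n-2$,
then either $n$ is odd and $p_k>0$, or $n$ is even, $p_k<0$, and the leading
coefficient of $V_a$ is positive.
\item There is a real potential of degree $n$ with flatness $n-2$.
\end{enumerate}
\end{theorem}

The two parts will be proved at the ends of sections \ref{sec-upper} and
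\ref{sec-exist}, respectively.

\section{Proof of the upper bound} \label{sec-upper}

In this section $V$ is a fixed real potential of degree exactly $n\ge3$. We
first extend the germ $S$ to a proper map, then count the critical points of
this map, and finally show that the attracting directions need critical points.

Set $\Gamma=V^{-1}([0,\infty))\subset\CC$. As $V:\CC\to\CC$ is a branched
covering, we can lift rays and obtain:
\begin{equation} \label{lift}
\begin{minipage}{0.82\textwidth}
every point of $\Gamma$ is the starting point of a path to infinity along
which $V$ is real and strictly increasing.
\end{minipage}
\end{equation}
Near the origin $\Gamma$ coincides with the real axis. Let $E$ be the connected
component of $\CC\setminus\Gamma$ that contains a small upper half-disc around
the origin.

\begin{lemma} \label{domain-e}
The domain $E$ is simply connected and contained in $\HH$. The function $u$
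extends to a proper holomorphic map $u:E\to\HH$ with $u^2=V$.
\end{lemma}

\begin{proof}
By \eqref{lift} the set $\Gamma\cup\{\infty\}$ is connected, so $E$ is simply
connected. Assume that $E$ meets $\RR$. Then there is a simple polygonal arc
that leaves the origin along the positive imaginary axis, runs in $E\cap\HH$,
and ends at a point of $E\cap\RR$. Together with its complex conjugate it forms
a Jordan curve that meets $\Gamma$ only at the origin. The interior of this
curve contains small real numbers $x\ne0$. These have $V(x)>0$, so the path in
\eqref{lift} starting at such a point cannot cross the curve. This is a
contradiction, hence $E\subset\HH$.

The map $V:E\to\CC\setminus[0,\infty)$ is proper. We obtain $u$ by composing it
with the biholomorphic square root $\CC\setminus[0,\infty)\to\HH$.
\end{proof}

Let $d$ be the degree of $u:E\to\HH$. The function $S=x-2u$ is now defined on
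all of $E$, and we set $E'=\{x\in E:\im S(x)<0\}$.

\begin{lemma} \label{proper}
The map $S:E'\to-\HH$ is proper of degree $d$, and all components of $E'$ are
simply connected.
\end{lemma}

\begin{proof}
Consider $S_t=tx-2u$ for $0\le t\le1$. If $x$ tends to a finite boundary point
of $E$ then $\im u\to0$. As $E\subset\HH$, all limit values of $\im S_t$ are
then non-negative. If $x\to\infty$ then $S_t\to\infty$ uniformly in $t$, since
$n\ge3$. So the pairs $(x,t)\in E\times[0,1]$ with $S_t(x)$ in a given compact
subset of $-\HH$ form a compact set. This shows properness. By Rouch\'e's
theorem it also shows that the number of solutions of $S_t(x)=w$ for
$w\in-\HH$ is independent of $t$, and for $t=0$ this number is $d$. The last
statement follows from the maximum principle for $\im S$ on the simply
connected domain $E$.
\end{proof}

\begin{construction}
Let $D$ be the component of $E'$ containing a small upper half-disc around the
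origin. We add a part of the real axis to it. The functions $u$ and $S$ continue
analytically along $\RR$ up to the nearest non-zero roots of $V$. Let $J$ be the
largest open interval around $0$ in this range on which $S'<0$. On $J$ we have
$u'>\frac12$ and hence $V\ge x^2/4$. So at a finite endpoint of $J$ the function
$S$ is still analytic, and $S'=0$ there. At an infinite end of $J$ we have
$V\to+\infty$ and $|S|\to\infty$. We define
\[ R:D\cup\cl J\to\HH\cup\RR, \qquad R(x)=\overline{S(x)}. \]
By lemma \ref{proper} the restriction $R:D\to\HH$ is a proper antiholomorphic
map.
\end{construction}

\begin{remark} \label{inside}
Let $W\subset\HH$ be a connected open set meeting $D$, and let $w$ be a
holomorphic square root of $V$ on $W$ with $\im(x-2w)<0$. Then $\im w>0$, so $W$
is disjoint from $\Gamma$. It follows that $W\subset E$, that $w=u$, and hence
that $W\subset D$.

For example, we have $\re S'<0$ on a thin rectangle around any compact interval
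in $J$ containing $0$. The upper half of this rectangle therefore lies in $D$,
and our two continuations of $S$ agree on it. Note also that $R\circ R=S\circ S$
on a small closed upper half-disc, as $S$ has real Taylor coefficients.
\end{remark}

\begin{definition}
The \emph{inner critical points} are the zeros of $S'$ in $D$, and the
\emph{real critical points} are the finite endpoints of $J$. Their numbers are
denoted by $m$ and $b$, respectively, and $C$ is the set of all these $m+b$
points. Moreover, $e\in\{0,1,2\}$ is the number of ends of $\RR$ at which $V$
tends to $-\infty$.
\end{definition}

\begin{proposition} \label{count}
We have $2m+2b\le n-2+e$ and $2m\le n-2-e$.
\end{proposition}

\begin{proof}
The second inequality follows from the first one, because $b\ge e$.

Let $c$ be the number of non-zero real roots of $V'$, counted with
multiplicity. By the Riemann--Hurwitz formula $V'$ has $d-1$ roots in $E$. It
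has as many in the conjugate domain, and one at the origin. Hence
\begin{equation} \label{eq-one}
2(d-1)+c\le n-2.
\end{equation}
Call an open real half-axis \emph{exceptional} if it contains an endpoint of $J$
but no root of $V'$, and let $b'$ be the number of exceptional half-axes. The
number of roots of $V'$ on a half-axis is even unless $V$ tends to $-\infty$ on
it. Therefore
\begin{equation} \label{eq-two}
c\ge2(b-b')-e.
\end{equation}

On an exceptional half-axis $u$ is analytic with $u'>0$, so the points of $\HH$
close to it belong to $E$. Moreover, $u'$ tends to infinity along it. We can
thus choose a point on it beyond the endpoint of $J$ where $S'<0$. Call this
point $x_+$ or $x_-$ according to its sign. The points of $\HH$ close to $x_\pm$
lie in one component $D_\pm$ of $E'$.

We claim that $D$ and these $b'$ components are pairwise distinct. Otherwise two
of the points $x_-,0,x_+$ are the ends of a simple arc running in $E'$. Together
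with the real segment $I$ between them, the arc bounds a Jordan domain
$\Omega\subset\HH$. All points of $\Omega$ close to its boundary lie in $E$. By
\eqref{lift} this forces $\Omega\cap\Gamma=\emptyset$, so $\Omega\subset E$. The
maximum principle now gives $\im S<0$ on $\Omega$. As $S$ is real and analytic
on $I$, it follows that $S'$ has no zero in the interior of $I$. But this
interior contains an endpoint of $J$. This proves the claim.

By lemma \ref{proper} the degree of $S$ on $D$ is therefore at most $d-b'$. As
$D$ is simply connected, we get $m\le d-b'-1$. Combining this with
\eqref{eq-two} and \eqref{eq-one} yields
\[ 2m+2b\le2(d-1)+2(b-b')\le2(d-1)+c+e\le n-2+e. \qedhere \]
\end{proof}

\begin{definition}
Let $v$ be an attracting direction with $\im v\ge0$. A point $x\in D\cup\cl J$
is \emph{attracted in the direction $v$} if all iterates $R^j(x)$ with $j\ge1$
are defined and lie in $D\cup J$, and
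\[ R^{2j}(x)\to0, \qquad R^{2j}(x)/|R^{2j}(x)|\to v. \]
The odd iterates then tend to $0$ in the direction $-\bar v$. We call
$\{v,-\bar v\}$ an \emph{attracting pair} (even if $v=i$), and say that $x$ is
attracted to this pair. The pair $\{1,-1\}$ is called \emph{real}.
\end{definition}

A point is attracted to at most one pair, and a real point can only be attracted
to the real pair. The next statement is the form of Fatou's theorem that we
need.

\begin{proposition} \label{fatou}
Every attracting pair attracts a point of $C$.
\end{proposition}

\begin{proof}
Assume that the pair $\{v,-\bar v\}$ does not. Let $B\subset D\cup J$ be the set
of points attracted to it. Then $B$ is disjoint from $R(C)$, and every point of
$D\cup J$ that is mapped into $B$ lies in $B$. Let $\psi$ be the function on
$P_\mu$ of remark \ref{flower}, with $\mu$ large.

Suppose first that $v$ is not real. The argument of $v$ is a multiple of
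$\pi/2k$, so the asymptotics of $\psi$ show that its values lie in a small upper
half-disc. Hence
\begin{equation} \label{eq-psi}
\psi(P_\mu)\subset B\cap D \qquad\text{and}\qquad
R^2(\psi(\zeta))=\psi(\zeta+1).
\end{equation}
The map $R:D\to\HH$ is an unramified covering over $\HH\setminus R(C)$, and
$P_{\mu-1}$ is simply connected. So the map $\zeta\mapsto\psi(\zeta+1)$ on
$P_{\mu-1}$ has a lift along $R$ that agrees with $R\circ\psi$ on $P_\mu$. This
lift again takes values in $B\cap D$, so we can lift a second time. The result
is a holomorphic extension of $\psi$ to $P_{\mu-1}$ that still satisfies
\eqref{eq-psi}. Repeating this, we obtain a non-constant entire function with
values in $\HH$, contrary to Liouville's theorem.

Now suppose that the pair is real. We take $v=-1$ and choose $\psi$ real on the
real axis. It is then univalent and increasing on $(\mu,\infty)$. So it maps
$P_\mu\cap\HH$ to $B\cap D$ and $(\mu,\infty)$ to $B\cap J$. The same lifting as
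above extends $\psi$ to $P_{\mu-1}\cap\HH$.

To extend it along the real axis, note that $S$ maps $J$ diffeomorphically onto
an open interval around $0$ whose finite endpoints lie in $R(C)$. So any interval
in $B$ having $0$ as an endpoint is contained in $S(J)$, and its preimage in $J$
is an interval of the same kind. Hence $(S|_J)^{-2}(\psi(\zeta+1))$ is a real
analytic extension of $\psi$ to $(\mu-1,\infty)$ with values in $B\cap J$. By
remark \ref{inside} and the uniqueness of lifts, its continuation to nearby
points of $\HH$ agrees with the extension already found. By reflection $\psi$
thus extends to all of $P_{\mu-1}$, with the same properties as before.

Repeating this, we obtain an entire function that maps $\HH$ to $\HH$ and $\RR$
to $\RR$. By the Herglotz representation such a function is affine. But $\psi$
is not constant and tends to $0$ as $\zeta\to+\infty$, a contradiction.
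\end{proof}

\begin{proof}[Proof of theorem \ref{main-thm} (i)]
If $p_k<0$ there are $k$ attracting directions with $\im v\ge0$, none of them
real. They form $\lceil k/2\rceil$ pairs. By proposition \ref{fatou} each pair
attracts an inner critical point, so proposition \ref{count} gives
\[ k\le2m\le n-2-e. \]
If $p_k>0$ there are $k+1$ such directions. They form the real pair and
$\lceil(k-1)/2\rceil$ non-real pairs. In the same way we obtain
\[ k-1\le2m\le n-2-e \qquad\text{and}\qquad k+1\le2m+2b\le n-2+e, \]
which means that $k\le n-2-|e-1|$. Hence $k\le n-2$ in both cases. Equality
requires that $p_k<0$ and $e=0$, or that $p_k>0$ and $e=1$. Finally, $e=1$ means
that $n$ is odd, and $e=0$ means that $n$ is even and the leading coefficient is
positive.
\end{proof}

\section{Proof of the existence of extremal potentials} \label{sec-exist}

We now let the potential vary and write $D(a)$, $J(a)$, $C(a)$, $R_a$, and so on,
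for the objects of the previous section. Let $\Sigma_N$ be the unit sphere in
$\RR^N$. We identify $\Sigma_{N-1}$ with its equator $\{a_N=0\}$. Our goal is to
show that the compact set
\[ Z_N=\{a\in\Sigma_N:\ p_1=\cdots=p_{N-1}=0\} \]
is not empty.

\begin{remark} \label{extremal}
Let $a\in Z_N$. By theorem \ref{main-thm} (i) we have $a_N\ne0$ and
$(-1)^Np_N<0$. The proof of that statement also describes the critical points.
\begin{enumerate}
\item If $N$ is even, then $a_N>0$, $m=N/2$, and $b=0$.
\item If $N$ is odd, then $m=(N-1)/2$ and $b=1$. The real critical point lies on
the half-axis where $V_a\to-\infty$, so it is negative if and only if $a_N>0$.
\end{enumerate}
In both cases there are as many points in $C(a)$ as attracting pairs, so all of
them are attracted.
\end{remark}

\begin{definition}
For $N\ge2$ we set
\[ K_N=\{a\in\Sigma_N:\ p_1=\cdots=p_{N-2}=0,\ \ a_N\ge0,\ \
        (-1)^Np_{N-1}\ge0\}. \]
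For $a\in K_N$ we let $C^*(a)$ be the whole set $C(a)$ if $N$ is even, and the
set of inner critical points if $N$ is odd.
\end{definition}

By remark \ref{extremal} the two boundary parts of the compact set $K_N$ are
disjoint, and they are given by
\begin{equation} \label{boundary}
K_N\cap\{a_N=0\}=Z_{N-1}, \qquad K_N\cap\{p_{N-1}=0\}=Z_N\cap\{a_N>0\}.
\end{equation}
On $K_N$ the flatness $k$ is $N-1$ or $N$, and in both cases
\begin{equation} \label{sign}
(-1)^kp_k<0.
\end{equation}
So $i$ is not an attracting direction. Every attracted point is therefore
attracted either \emph{from the left} ($\re v<0$) or \emph{from the right}
($\re v>0$).

\begin{lemma} \label{saturated}
For $a\in K_N$ the set $C^*(a)$ has exactly $\lfloor N/2\rfloor$ points, and all
of them are attracted.
\end{lemma}

\begin{proof}
The degree of $V_a$ is $N+2$ if $a_N>0$, and $N+1$ if $a_N=0$.

Let $N$ be even. Then $e=0$ in the first case and $e=1$ in the second, so
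proposition \ref{count} gives $m+b\le N/2$. By \eqref{sign} there are $N/2$
attracting pairs, both for $k=N-1$ and for $k=N$.

Let $N$ be odd. Then $e=1$ in the first case, so proposition \ref{count} gives
$m\le(N-1)/2$ in both cases. By \eqref{sign} there are $(N-1)/2$ non-real
attracting pairs, for both values of $k$.

For either parity the lemma now follows from proposition \ref{fatou}.
\end{proof}

The next two lemmas show that these points move continuously and keep their
sides.

\begin{lemma} \label{persist}
Let $a^\nu\to a^0\ne0$ be a convergent sequence in $\RR^N$, and let
$c^0\in C(a^0)$ be attracted. Then for large $\nu$ there are points
$c^\nu\in C(a^\nu)$, inner if $c^0$ is inner, such that
$R_{a^\nu}^j(c^\nu)\to R_{a^0}^j(c^0)$ for every fixed $j\ge0$.
\end{lemma}

\begin{proof}
We begin with a continuity property. Let $x^0\in D(a^0)\cup J(a^0)$, and let
$x^\nu\to x^0$ with $\im x^\nu\ge0$. We claim that
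\begin{equation} \label{cont}
x^\nu\in D(a^\nu)\cup J(a^\nu)\ \text{ for large $\nu$,} \qquad
R_{a^\nu}(x^\nu)\to R_{a^0}(x^0).
\end{equation}
If $x^0$ is real, then $\re S_{a^\nu}'<0$ on a fixed rectangle around the segment
from $0$ to $x^0$ for large $\nu$, and \eqref{cont} follows from remark
\ref{inside}. In particular, a fixed upper half-disc around the origin lies in
$D(a^\nu)$ for large $\nu$. If $x^0$ is not real, we apply the same remark to a
relatively compact connected open subset of $D(a^0)$ that contains $x^0$ and
meets this half-disc.

By \eqref{cont} it suffices to prove the lemma for $j=0$ and $j=1$. If $c^0$ is
inner, this follows from Hurwitz's theorem.

So let $c^0$ be real, and write $S_\nu$ for the continuation of $S_{a^\nu}$ to a
fixed neighborhood of the segment from $0$ to $c^0$. Let $\Delta$ be an
arbitrarily small disc with center $c^0$. As $u'(c^0)=\frac12$, the continued
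function $u$ has positive imaginary part on $\Delta\cap\HH$ for large $\nu$.
Hence $R_{a^\nu}=\overline{S_\nu}$ at all points of $\Delta$ where $R_{a^\nu}$ is
defined. It is therefore enough to show that $\Delta$ meets $C(a^\nu)$ for large
$\nu$.

Assume that this fails along a subsequence. Then $\Delta\cap\RR\subset J(a^\nu)$
for large $\nu$ in this subsequence. Choose a disc $\Delta'$ with center
$S_0(c^0)$ whose closure is disjoint from $S_0(\partial\Delta)$. For large $\nu$
the map $S_\nu:\Delta\cap S_\nu^{-1}(\Delta')\to\Delta'$ is then proper. Let $I$
be the maximal real interval around $c^0$ in its domain. It is mapped
diffeomorphically onto $\Delta'\cap\RR$. Let $W$ be the component of
$\Delta\cap S_\nu^{-1}(\Delta'\cap-\HH)$ adjacent to $I$. It lies in $\HH$, and
hence in $D(a^\nu)$ by remark \ref{inside}. By assumption it contains no critical
point, so it is mapped biholomorphically onto $\Delta'\cap-\HH$.

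By reflection we obtain a holomorphic inverse branch $g_\nu:\Delta'\to\Delta$ of
$S_\nu$ with $g_\nu(S_\nu(c^0))=c^0$. Cauchy's estimate now bounds
$g_\nu'(S_\nu(c^0))=1/S_\nu'(c^0)$ independently of $\nu$. This contradicts
$S_0'(c^0)=0$.
\end{proof}

\begin{lemma} \label{side}
In lemma \ref{persist}, assume that all $a^\nu$ lie in $K_N$ and that
$c^0\in C^*(a^0)$. Then for large $\nu$ the point $c^\nu$ is attracted from the
same side as $c^0$.
\end{lemma}

\begin{proof}
The points $c^\nu$ lie in $C^*(a^\nu)$, so they are attracted by lemma
\ref{saturated}. We will construct a trapping region that keeps their orbits off
the imaginary axis of the coordinate $u$. Let $k=k(a^0)$, and for $\eta\ge0$ set
\[ X_\eta(u)=(-1)^k\,u^{2k-1}(u^2-\eta^2). \]

We first define numbers $\eta_\nu\to0$. If $k=N-1$ we take $\eta_\nu=0$. If
$k=N$, then $\eps_a(u)/u^{2N-1}$ is a real power series in $u^2$ for $a\in K_N$,
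and it has a simple zero at the origin for $a=a^0$. So for $a=a^\nu$ it has a
unique small zero, which is real. This zero is non-negative because
$p_{N-1}p_N\le0$ at $a^\nu$, and we call it $\eta_\nu^2$.

Set $\kappa=4|p_k(a^0)|/(2k+1)$. By lemma \ref{germ} and \eqref{sign} there is a
small $r>0$ such that for large $\nu$ we have $\eta_\nu\le r/2$ and
\begin{equation} \label{approx}
|F_{a^\nu}(u)-u-\kappa X_{\eta_\nu}(u)|\le\tfrac1{10}\,|\kappa X_{\eta_\nu}(u)|,
\qquad |\kappa X_{\eta_\nu}'(u)|\le\tfrac1{10}
\end{equation}
for $|u|\le2r$. We may also assume that $F_{a^\nu}$ represents $R_{a^\nu}^2$ on
the closed upper half of this disc.

The residues of $1/X_\eta$ are real. Hence
\[ L_\eta(u)=\re\int_\infty^u\frac{dw}{X_\eta(w)} \]
is a single-valued function on $\CC\setminus\{0,\pm\eta\}$, and it is continuous
in $(u,\eta)$ for $|u|>\eta$. It is even, and it is negative on the imaginary
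axis since $X_\eta(iy)=iy^{2k-1}(y^2+\eta^2)$. Choose $M>0$ such that
$L_\eta(u)\le M$ whenever $|u|\ge r$ and $\eta\le r/2$. For such $\eta$ the open
set $U_\eta=\{L_\eta>M\}$ is contained in the disc $|u|<r$ and disjoint from the
imaginary axis.

Now let $\eta=\eta_\nu$ and $F=F_{a^\nu}$, and let $u\in U_\eta$. By
\eqref{approx} the segment from $u$ to $F(u)$ stays in the disc of radius $2r$,
and its points $w$ satisfy
\[ |X_\eta(w)-X_\eta(u)|\le\tfrac{11}{100}\,|X_\eta(u)|. \]
So $X_\eta(w)\ne0$, and $(F(u)-u)/X_\eta(w)$ has positive real part. This means
that $L_\eta$ increases along the segment, which therefore lies in $U_\eta$. We
conclude that the $F$-orbit of $u$ stays in $U_\eta$, and that the sign of the
real part is constant along it.

Finally, let $c^0$ be attracted in the direction $v$, and let $u_j$ be the
$u$-coordinate of $R_{a^0}^{2j}(c^0)$. We have
$L_0(u)=\frac{(-1)^{k+1}}{2k}\re u^{-2k}$, and $(-1)^{k+1}v^{2k}>0$ by
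\eqref{sign}. Hence $L_0(u_j)\to+\infty$. Fix $j$ so large that $u_j\in U_0$ and
that $\re u_j$ has the sign of $\re v$. By lemma \ref{persist}, for large $\nu$
the $u$-coordinate of $R_{a^\nu}^{2j}(c^\nu)$ lies in $U_{\eta_\nu}$, and its real
part has this sign too. The same then holds for all later even iterates.
\end{proof}

\begin{definition}
Let $A_N\subset Z_N$ be the set of those $a$ for which all points of $C(a)$ are
attracted from the left. For $N\ge2$ let $B_N\subset K_N$ be the set of those $a$
for which all points of $C^*(a)$ are attracted from the left.
\end{definition}

\begin{corollary} \label{clopen}
We have $A_1=\{1\}$. For $N\ge2$ the set $B_N$ is open and closed in $K_N$, and
\[ B_N\cap\{a_N=0\}=A_{N-1}, \qquad B_N\cap\{p_{N-1}=0\}=A_N. \]
In particular, $A_N$ is open and closed in $Z_N$ for all $N$.
\end{corollary}

\begin{proof}
Let $a^\nu\to a^0$ in $K_N$. For large $\nu$, lemma \ref{persist} gives an
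injection $C^*(a^0)\to C^*(a^\nu)$. It is bijective by lemma \ref{saturated} and
preserves sides by lemma \ref{side}. So $B_N$ is open and closed.

As $R^2$ preserves the sign of a real point, an attracted real point is attracted
from the left if and only if it is negative. If $N$ is odd and $a\in Z_N$, then
by remark \ref{extremal} (ii) this holds for the real critical point if and only
if $a_N>0$. This gives $A_1=\{1\}$, and together with \eqref{boundary} it gives
the second equation for odd $N$. The first equation for odd $N$ holds because
there are no real critical points on $Z_{N-1}$, by remark \ref{extremal} (i). For
even $N$ we have $C^*(a)=C(a)$ on $K_N$ and $a_N>0$ on $Z_N$, so both equations
follow from \eqref{boundary}.

The last statement follows since $a_N$ does not vanish on $Z_N$.
\end{proof}

We can therefore choose an open set $U\subset\Sigma_N$ containing $A_N$ with
$\cl U\cap Z_N=A_N$. Let $\ind A_N\in\ZZ/2$ be the degree modulo two over the
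origin of the map
\[ (p_1,\dots,p_{N-1}):U\to\RR^{N-1}, \]
i.e.\ the parity of the number of preimages of a small regular value. It is
independent of $U$.

\begin{proposition} \label{index}
For all $N\ge1$ we have $\ind A_N=1$.
\end{proposition}

\begin{proof}
For $N=1$ we are counting the single point of $A_1$. For $N\ge2$ we show that
$\ind A_N=\ind A_{N-1}$. By corollary \ref{clopen} there is an open set
$U\subset\Sigma_N$ containing $B_N$ such that $\cl U\cap(K_N\cup Z_N)=B_N$. Then
$U$ can be used to compute $\ind A_N$, and $U\cap\Sigma_{N-1}$ can be used to
compute $\ind A_{N-1}$. For $y\in\RR^{N-1}$ consider the compact set
\[ Y=\{a\in\cl U:\ p_j=y_j\ \text{for $j\le N-2$},\ \ a_N\ge0,\ \
       (-1)^N(p_{N-1}-y_{N-1})\ge0\}. \]
If $y$ is small, then by compactness $Y$ is contained in $U$, and the two
inequalities do not become equalities at the same point. By Sard's theorem we can
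moreover choose $y$ to be a regular value of $(p_1,\dots,p_{N-1})$ on $\Sigma_N$
such that $(y_1,\dots,y_{N-2})$ is a regular value of $(p_1,\dots,p_{N-2})$ on
both $\Sigma_N$ and $\Sigma_{N-1}$. Then $Y$ is a compact one-dimensional
manifold, and its boundary consists of the points where one of the inequalities
is an equality.

The boundary points with $a_N=0$ are all the solutions of $p_j=y_j$ for
$j\le N-2$ in $U\cap\Sigma_{N-1}$. Indeed, these solutions are close to
$A_{N-1}$, where the other inequality is strict. Their number modulo two is
$\ind A_{N-1}$. In the same way the remaining boundary points are all the
solutions of $p_j=y_j$ for $j\le N-1$ in $U$, and their number modulo two is
$\ind A_N$. As $Y$ has an even number of boundary points, the two indices agree.
\end{proof}

\begin{proof}[Proof of theorem \ref{main-thm} (ii)]
By proposition \ref{index} the set $A_N\subset Z_N$ is not empty. By remark
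\ref{extremal} its points are potentials of degree $N+2$ and flatness $N$.
\end{proof}

\section{Applications to critical periods} \label{sec-appl}

It remains to pass from period constants to zeros of $T'$. Recall that
$a\in\RR^N$ parametrizes the potentials of degree at most $n=N+2$, and that $a=0$
is the harmonic oscillator.

\begin{definition}
We say that \emph{$\ell$ critical periods bifurcate from the center at
$a^0\in\RR^N$} if there are sequences $a^\nu\to a^0$ in $\RR^N\setminus\{0\}$ and
$h_\nu\to0$ such that $T_{a^\nu}'$ has at least $\ell$ distinct zeros in
$(0,h_\nu)$.
\end{definition}

For $t>0$ we write $t\cdot a=(ta_1,t^2a_2,\dots,t^Na_N)$, and we set
$\|a\|=\max_i|a_i|^{1/i}$. By lemma \ref{basic} we have
\begin{equation} \label{scale}
T_{t\cdot a}(h)=T_a(t^2h).
\end{equation}

\begin{corollary}[Chicone--Jacobs conjecture] \label{cj}
For every $n\ge3$ there is a constant $h_0>0$ such that for all
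$a\in\RR^{n-2}\setminus\{0\}$ the function $T_a'$ has at most $n-3$ zeros, counted
with multiplicity, in the complex disc $|h|<h_0/\|a\|^2$. In particular, at most
$n-3$ critical periods bifurcate from the center at any $a^0\in\RR^{n-2}$,
including $a^0=0$.
\end{corollary}

\begin{proof}
Let $\|a^0\|=1$. By theorem \ref{main-thm} (i) the function $T_{a^0}'$ vanishes
to order at most $n-3$ at $h=0$. By Rouch\'e's theorem there is a disc around
$h=0$ on which $T_a'$ is holomorphic with at most $n-3$ zeros for all $a$ near
$a^0$. As the set $\{\|a\|=1\}$ is compact, one disc $|h|<h_0$ works for all of
its points. The general case follows from \eqref{scale}.
\end{proof}

\begin{corollary}
For every $n\ge3$ there is a real potential of degree $n$ at which $n-3$ critical
periods bifurcate from the center. The same number bifurcates at the harmonic
oscillator. Hence the bound of corollary \ref{cj} is sharp in every degree.
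\end{corollary}

\begin{proof}
By proposition \ref{index}, the image under $(p_1,\dots,p_{N-1})$ of any
neighborhood of $A_N$ in $\Sigma_N$ contains a neighborhood of the origin. As
$A_N$ is compact, we can find a sequence of positive numbers $s\to0$ and points
$a(s)$ converging to some $a^0\in A_N$ such that
\[ p_j(a(s))=(-1)^{j+1}s^{(N-j)^2} \qquad\text{for } 1\le j\le N-1. \]
Moreover, $(-1)^{N+1}p_N(a(s))$ has a positive limit by remark \ref{extremal}.

By lemma \ref{basic} (ii) we have $T_a'(h)=\sum_j\tau_jp_j(a)h^{j-1}$ with
constants $\tau_j>0$. Let us evaluate $h^{1-N}T_{a(s)}'(h)$ at the points
\[ h_i=s^{2(N-i)+1/2}, \qquad 1\le i\le N. \]
The terms with $j>N$ add up to $O(h_i)$, which tends to zero. For $j\le N$ the
$j$-th term has the sign $(-1)^{j+1}$, and its absolute value is comparable to
\[ s^{\alpha^2-(2\beta+1/2)\alpha}, \qquad
   \text{where } \alpha=N-j \text{ and } \beta=N-i. \]
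As a function of the integer $\alpha$, this exponent has its unique minimum at
$\alpha=\beta$, and the minimum is not positive. So for small $s$ the $i$-th term
dominates, and $T_{a(s)}'(h_i)$ has the sign $(-1)^{i+1}$. Since
$h_1<\cdots<h_N=s^{1/2}$, we get $N-1=n-3$ distinct zeros in $(0,s^{1/2})$. This
proves the first statement.

For the second one, consider the points $s^{1/8}\cdot a(s)$. They tend to $0$,
and by \eqref{scale} they have $n-3$ critical periods with energies in
$(0,s^{1/4})$.
\end{proof}

\end{document}
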